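\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\err}{err}

\title{Identifying a member of a deviating coalition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that players who follow prescribed randomized strategies miss their target with probability at most $\epsilon$. Alon, Gunby, He, Shmaya and Solan proved non-constructively that a single player who causes a miss by deviating can be identified, and asked whether this can be done efficiently. We give an explicit rule that can be computed by simulation in time polynomial in $1/\epsilon$ and the length of the game. The rule also works against coalitions: for all $k$ at once, if at most $k$ players deviate, the probability that the target is missed and an innocent player is accused is $O(\epsilon^{1/(k+1)})$. This holds for any number of players and for coalitions recruited during the game, and it is optimal to within an absolute constant. For deterministic rules the optimal order is $\min(1,k\epsilon^{1/(k+1)})$.
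\end{abstract}

\section{Introduction}
\label{sec:introduction}

Equilibria of repeated games are usually sustained by the threat of punishment, and punishment requires knowing who has deviated. When the prescribed strategies are randomized, every single move of a deviator may look legitimate, and finding him becomes a statistical problem. Similar problems arise in fingerprinting \citep{boneh,tardos} and in Byzantine agreement \citep{king,huang}. There the deviators act together, and it is enough to catch one of them. In both areas, however, the protocol is designed so as to make this possible.

The first result for arbitrary strategies and an arbitrary target appears to be due to \citet{alon}. Suppose $n$ players miss their target with probability less than $\epsilon$ when nobody deviates. Alon et al.\ show that there is a ``blame function'' such that, whatever a single deviator does, the probability that the target is missed and somebody else is blamed is at most $2\sqrt{(n-1)\epsilon}$. The factor $2$ can be dropped for randomized blame functions, and an example with two players shows that the order $\sqrt{\epsilon}$ is correct. This theorem has been used to construct equilibria in games with general payoffs \citep{flesch}. Sequential tests for detecting departures from equilibrium or from an agreed mixed action have been studied by \citet{gauthier} and \citet{capitaine}.

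The theorem of Alon et al.\ leaves two questions. First, it is proved by a minimax argument, which does not exhibit the blame function. For a game of finite length the argument leads to a linear program of doubly exponential size, and Alon et al.\ (Sect.~2) ask whether there is an efficient procedure that works for every problem. Second, only one player is allowed to deviate. They point out that it may be impossible to find all members of a deviating coalition, but this does not rule out finding one of them. We know of no earlier result on the latter problem for arbitrary targets.

This paper answers both questions. Theorem~\ref{thm:main} finds the best possible error against $k$ deviators to within absolute constants, both for randomized and for deterministic rules, and Theorem~\ref{thm:simulation} gives the efficient procedure. Theorem~\ref{thm:family} finds the best exponent of $\epsilon$ when the possible coalitions form an arbitrary family.

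Our rule is built from known parts. Following \citet{ville} (see also \citealt{shafer}), we replace the unlikely event by a betting strategy that becomes rich when it happens. The capital is divided among the players according to whose moves produced it; for this way of testing alternating players see \citet{chernov}. Each player's account is restarted after losses, as in the CUSUM procedure of \citet{page}. The analysis uses a weighted geometric mean of two processes, a device employed for pairs of capital processes by \citet{vovk}. What is new is the way the accounts are turned into an accusation, and a supermartingale that controls all innocent players at once while the coalition is allowed to grow.

\section{Blame rules and their error}
\label{sec:rules}

Let $I=\{1,\dots,n\}$ be the set of \emph{players} and $\Omega$ a measurable space of \emph{moves}. Finite sequences of moves are called \emph{histories}, and infinite ones \emph{plays}. A \emph{prescription} assigns to each history $h$, in a measurable way, a player $i(h)$ who is to move and a probability measure $P(\cdot\mid h)$ on $\Omega$ from which he should draw his move. We write $\PP_h$ for the distribution of the play that starts with $h$ and follows the prescription afterwards. It is defined for every $h$, including histories that honest players would never produce. For the empty history we write simply $\PP$.

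A measurable set $E$ of plays is called an \emph{event}; we think of it as the event that the target is missed. Deviations are organized by Adversary, who may corrupt up to $k\ge1$ players. We put $h_t:=\omega_1\dots\omega_t$.

\medskip
\noindent\textsc{Corruption protocol}

\noindent\textbf{Parameters:} a prescription and a number $k$

\noindent\textbf{Protocol:}
\begin{tabbing}
\quad\=\quad\=\kill
\>$S_0:=\emptyset$.\\
\>FOR $t=1,2,\dots$:\\
\>\>$i_t:=i(h_{t-1})$.\\
\>\>A move $\hat\omega_t$ is drawn from $P(\cdot\mid h_{t-1})$ and shown to Adversary.\\
\>\>Adversary chooses $S_t\in\{S_{t-1},\,S_{t-1}\cup\{i_t\}\}$ with $|S_t|\le k$.\\
\>\>If $i_t\in S_t$, Adversary chooses $\omega_t\in\Omega$; otherwise, $\omega_t:=\hat\omega_t$.\\
\>\>Player $i_t$ announces $\omega_t$.\\
\>END FOR
\end{tabbing}

\noindent
The \emph{coalition} is $S:=\bigcup_tS_t$, and the other players are \emph{innocent}. Adversary may follow any measurable strategy, possibly randomized. Expectation under his strategy is denoted by $\EE$, and $\F_t$ is the $\sigma$-algebra generated by everything that happens in the first $t$ steps. Thus $P(\cdot\mid h_{t-1})$ is the conditional distribution of $\hat\omega_t$ given $\F_{t-1}$.

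Adversary can look at a player's move before deciding whether to corrupt him; in the terminology of \citet{goldwasser}, he is strongly adaptive. A coalition fixed in advance is a special case. The protocol also covers the simultaneous moves of \citet{alon}: divide each round into $n$ steps and let the prescription ignore the earlier moves of the current round.

Judge knows the prescription and $E$, and sees only the announced moves. A \emph{blame rule} is a measurable function $b$ that maps each play to a probability measure on $I$, from which the accused player is drawn. The rule is \emph{deterministic} if all these measures are point masses. Suppressing the dependence of $b$ on the play, we define its \emph{error} by
\[
  \err_k(b):=\sup\EE\bigl[\ind_E\,b(I\setminus S)\bigr],
\]
where $\ind_E$ is the indicator of $E$ and the supremum is over Adversary's strategies. This is the largest possible probability that $E$ happens and an innocent player is accused. The following theorem is proved in Sect.~\ref{sec:proof}.

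\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1)$.
\begin{enumerate}
\item\label{it:upper}
For any prescription and any event $E$ with $\PP(E)\le\epsilon$, there are a blame rule $b$ and a deterministic blame rule $b^*$ such that, for all $k\ge1$,
\[
  \err_k(b)\le6\,\epsilon^{1/(k+1)},
  \qquad
  \err_k(b^*)\le6(k+1)\,\epsilon^{1/(k+1)}.
\]
\item\label{it:lower}
For any $k\ge1$ and $n\ge2k$, there are a prescription and an event $E$ with $\PP(E)\le\epsilon$ such that every blame rule $b$ satisfies
\[
  \err_k(b)\ge\tfrac17\,\epsilon^{1/(k+1)}.
\]
\item\label{it:deterministic}
For any $k\ge1$ and $n\ge2k$, there are a prescription and an event $E$ with $\PP(E)\le\epsilon$ such that every deterministic blame rule $b^*$ satisfies
\[
  \err_k(b^*)\ge\tfrac17\min\bigl(1,(k+1)\,\epsilon^{1/(k+1)}\bigr).
\]
\end{enumerate}
\end{theorem}

The exponent has a simple explanation. Suppose $E$ requires each of $k+1$ players to make a move of probability $\epsilon^{1/(k+1)}$. Any $k$ of them can make their moves on purpose and wait for the remaining one to make his by accident, and then all $k+1$ look equally guilty. Part~\ref{it:upper} says that no game, however long and however many players it has, offers a coalition much more than this.

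In particular, a sequence of problems is guaranteed to admit blame rules with vanishing error whenever $k=o(\ln(1/\epsilon))$, and Part~\ref{it:lower} shows that this condition cannot be weakened. Judge does not need to know $k$. For $k=1$, Part~\ref{it:upper} replaces the factor $\sqrt{n-1}$ of \citet{alon} by $6$ (their constant is the better one for small $n$).

\begin{remark}
Adversary must not be allowed to see later moves before they are made. Suppose two players should announce independent uniform elements of $\{1,\dots,D\}$, and $E$ is the event that they coincide. Then $\PP(E)=1/D$. If either player could copy the other, every rule would have error at least $1/2$.
\end{remark}

\section{Betting version}
\label{sec:betting}

In this section there is no event $E$. Instead, Judge bets against the prescription. A \emph{betting strategy} is a measurable function $f(h,\omega)\in[0,\infty)$ such that
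\begin{equation}\label{eq:fair}
  \int_\Omega f(h,\omega)\,P(\dd\omega\mid h)\le1
  \quad\text{for every history $h$}.
\end{equation}
Judge's \emph{return} at step $t$ is $r_t:=f(h_{t-1},\omega_t)$, and his \emph{capital} is $\K_t:=r_1\cdots r_t$, with $\K_0:=1$. He also keeps an \emph{account} $R^j_t$ for each player $j$:
\begin{equation}\label{eq:account}
  R^j_0:=1,
  \qquad
  R^j_t:=
  \begin{cases}
    \max\bigl(1,R^j_{t-1}r_t\bigr)&\text{if $j=i_t$}\\
    R^j_{t-1}&\text{otherwise}.
  \end{cases}
\end{equation}
Set
\[
  \psi(x):=
  \begin{cases}
    0&\text{if $0\le x\le1$}\\
    x-2+1/x&\text{if $x\ge1$},
  \end{cases}
\]
and define the \emph{verdict} at time $t$ to be the probability measure
\begin{equation}\label{eq:verdict}
  b_t(j):=\frac{\psi(R^j_t)}{\sum_{l\in I}\psi(R^l_t)},
  \qquad j\in I
\end{equation}
(the uniform measure if the denominator is zero). The \emph{deterministic verdict} $J_t$ is the player with the largest account, ties being resolved in favour of the smallest index.

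A large capital is evidence that somebody has deviated. The next theorem shows that it also measures how far the verdict can be trusted.

\begin{theorem}\label{thm:betting}
For any betting strategy, any $k\ge1$, any strategy of Adversary, and any stopping time $\tau$ with respect to $(\F_t)$:
\begin{enumerate}
\item\label{it:b1}
The verdict satisfies
\[
  \EE\Bigl[\ind_{\{\tau<\infty\}}\,\K_\tau^{1/(k+1)}\,b_\tau(I\setminus S_\tau)\Bigr]\le2e.
\]
\item\label{it:b2}
The deterministic verdict satisfies
\[
  \EE\Bigl[\ind_{\{\tau<\infty,\;J_\tau\notin S_\tau\}}\,\K_\tau^{1/(k+1)}\Bigr]\le2e(k+1).
\]
\end{enumerate}
\end{theorem}

The restart in (\ref{eq:account}) prevents Adversary from hiding his gains by corrupting a player on whose moves Judge has lost money. The function $\psi$ is quadratic just above $1$, which keeps small fluctuations in the accounts of many innocent players from dominating the verdict.

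In the rest of this section we fix $k$ and put $\alpha:=1/(k+1)$.

\subsection{Proof of Part \ref{it:b1} of Theorem \ref{thm:betting}}

We will need the following elementary fact.

\begin{lemma}\label{lem:tangent}
Let $A\ge2k+2$ and $G(x):=x^\alpha(A+\psi(x))^{1-\alpha}$. Let $R\ge1$, and let $T(x):=G(R)+G'(R)(x-R)$ be the tangent to $G$ at $R$. Then $T$ is increasing and, for all $x\ge0$,
\[
  T(x)\ge G(x)
  \quad\text{and}\quad
  T(x)\ge(1-\alpha)G(1).
\]
\end{lemma}

\begin{proof}
The function $G$ is increasing, and it is continuously differentiable on $(0,\infty)$ because $\psi'(1)=0$. Let us check that it is concave. On $[0,1]$ it is a multiple of $x^\alpha$. For $x>1$ put $v(x):=A+\psi(x)$. Then
\[
  \frac{G''}{G}=(1-\alpha)\frac{v''}{v}-\alpha(1-\alpha)\left(\frac1x-\frac{v'}{v}\right)^2,
\]
so $G''\le0$ is equivalent to $(k+1)x^2vv''\le(v-xv')^2$. In terms of $a:=A-2\ge2k\ge2$ and $s:=1/x\in(0,1)$,
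\[
  x^2vv''=2(1+as+s^2),
  \qquad
  v-xv'=a+2s.
\]
Since $2(k+1)\le a+2$, the required inequality follows from
\[
  (a+2s)^2-(a+2)(1+as+s^2)=(1-s)(a-2)(a+1+s)\ge0.
\]
Hence $G$ is concave and $T\ge G$. Finally, $0\le G'(R)\le G'(1)=\alpha G(1)$, and so
\[
  T(x)\ge T(0)=T(1)-G'(R)\ge G(1)-\alpha G(1).\qedhere
\]
\end{proof}

We multiply the accounts of the corrupted players and add the weights of the others:
\[
  \Pi_t:=\prod_{j\in S_t}R^j_t,
  \qquad
  X_t:=\sum_{j\notin S_t}\psi(R^j_t).
\]
The proof is based on the process
\begin{equation}\label{eq:potential}
  \Phi_t:=
  \left(1+\frac1k\right)^{k-|S_t|}
  \left(\frac{\K_t}{\Pi_t}\right)^{\alpha}
  \left(\frac{2k+2+X_t}{k}\right)^{1-\alpha}.
\end{equation}
Judge cannot compute it, since he does not know $S_t$; it is used only in the analysis.

\begin{lemma}\label{lem:supermartingale}
Under any strategy of Adversary, $\Phi_t$ is a nonnegative supermartingale with respect to $(\F_t)$, and $\Phi_0\le2e$.
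\end{lemma}

\begin{proof}
Consider step $t$ and put $j:=i_t$ and $R:=R^j_{t-1}$. Whatever move is announced, (\ref{eq:account}) gives
\begin{equation}\label{eq:charge}
  \frac{\K_t}{R^j_t}\le\frac{\K_{t-1}}{R}.
\end{equation}
If $j\in S_{t-1}$, then $S_t=S_{t-1}$ and $X_t=X_{t-1}$, and (\ref{eq:charge}) implies $\Phi_t\le\Phi_{t-1}$.

Suppose $j\notin S_{t-1}$. Define $G$ and $T$ as in Lemma~\ref{lem:tangent} with
\[
  A:=2k+2+X_{t-1}-\psi(R)\ge2k+2,
\]
and put
\[
  c:=\left(1+\frac1k\right)^{k-|S_{t-1}|}\left(\frac{\K_{t-1}}{\Pi_{t-1}R}\right)^{\alpha}k^{\alpha-1},
  \qquad
  \hat r:=f(h_{t-1},\hat\omega_t).
\]
The quantities $R$, $A$ and $c$ are $\F_{t-1}$-measurable, and $\Phi_{t-1}=cG(R)$. There are two possibilities.
\begin{itemize}
\item
Adversary leaves $j$ alone. Then $r_t=\hat r$, $\Pi_t=\Pi_{t-1}$, and $\psi(R^j_t)=\psi(R\hat r)$. Therefore $\Phi_t=cG(R\hat r)$.
\item
Adversary corrupts $j$. Then the first factor in (\ref{eq:potential}) is multiplied by $k/(k+1)=1-\alpha$, we have $2k+2+X_t=A$, and $\K_t/\Pi_t\le\K_{t-1}/(\Pi_{t-1}R)$ by (\ref{eq:charge}). Therefore $\Phi_t\le c(1-\alpha)G(1)$.
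\end{itemize}
By Lemma~\ref{lem:tangent}, in both cases $\Phi_t\le cT(R\hat r)$. This bound does not depend on Adversary's decision. As $T$ is affine and increasing, (\ref{eq:fair}) yields
\[
  \EE[\Phi_t\mid\F_{t-1}]\le cT(R)=\Phi_{t-1}.
\]

It remains to bound $\Phi_0=(1+1/k)^k(2+2/k)^{1-\alpha}$. The inequality between the weighted geometric and arithmetic means gives
\[
  (2+2/k)^{1-\alpha}\le(1-\alpha)(2+2/k)+\alpha=2+\alpha\le2e^{\alpha/2}.
\]
By the convexity of $1/x$ we have $\ln(1+1/k)\le\frac12\bigl(\frac1k+\frac1{k+1}\bigr)$, that is, $(1+1/k)^k\le e^{1-\alpha/2}$. Multiplying the two bounds we obtain $\Phi_0\le2e$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
At every step, $\K_t^\alpha\,b_t(I\setminus S_t)\le\Phi_t$.
\end{lemma}

\begin{proof}
Put $Y_t:=\sum_{j\in S_t}\psi(R^j_t)$. Since $\psi(x)\ge x-2$ and $|S_t|\le k$,
\[
  Y_t+2k\ge\sum_{j\in S_t}R^j_t+(k-|S_t|)\ge k\,\Pi_t^{1/k};
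\]
the last step compares the arithmetic and geometric means of $k$ numbers, $k-|S_t|$ of which are equal to $1$. If $X_t+Y_t>0$, then $b_t(I\setminus S_t)=X_t/(X_t+Y_t)$. Hence in all cases
\[
  b_t(I\setminus S_t)\le\frac{X_t+2k}{X_t+Y_t+2k}\le\frac{2k+2+X_t}{k\,\Pi_t^{1/k}}.
\]
A number in $[0,1]$ does not decrease when raised to the power $1-\alpha$, and $(1-\alpha)/k=\alpha$. Therefore
\[
  b_t(I\setminus S_t)\le\left(\frac{2k+2+X_t}{k}\right)^{1-\alpha}\Pi_t^{-\alpha}.
\]
Multiply by $\K_t^\alpha$ and notice that the first factor in (\ref{eq:potential}) is at least $1$.
\end{proof}

Optional stopping for nonnegative supermartingales gives $\EE[\ind_{\{\tau<\infty\}}\Phi_\tau]\le\Phi_0\le2e$. Together with Lemma~\ref{lem:pointwise} this proves Part~\ref{it:b1}.

\subsection{Proof of Part \ref{it:b2} of Theorem \ref{thm:betting}}

Since $\psi$ is nondecreasing, $J_t$ maximizes $b_t(j)$. If $J_t\notin S_t$, it follows that
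\[
  b_t(S_t)\le k\,b_t(J_t)\le k\,b_t(I\setminus S_t),
\]
and so $b_t(I\setminus S_t)\ge1/(k+1)$. Thus Part~\ref{it:b2} is a consequence of Part~\ref{it:b1}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Proof of Part \ref{it:upper}}
\label{subsec:upper}

We need a betting strategy that becomes rich on every play in $E$. Almost every play would not be enough, since Adversary can make the play fall into a set of $\PP$-measure zero. The construction is Ville's.

The events determined by finitely many moves form an algebra that generates all events. Hence $E$ is contained in a countable union $U$ of such events with $\PP(U)\le1.1\epsilon$. (If $E$ is itself such a union, take $U:=E$.) Put
\begin{equation}\label{eq:ville}
  L(h):=\PP_h(U)+0.1\epsilon,
  \qquad
  f(h,\omega):=\frac{L(h\omega)}{L(h)}.
\end{equation}
Then (\ref{eq:fair}) holds with equality, and $\K_t\ge L(h_t)/(1.2\epsilon)$. On every play in $U$ we have $\PP_{h_t}(U)=1$ from some $t$ on. Therefore the stopping time
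\begin{equation}\label{eq:tau}
  \tau:=\inf\{t:\K_t\ge1/(1.2\epsilon)\}
\end{equation}
is finite on $E$. Let $b:=b_\tau$ and let $b^*$ accuse $J_\tau$; when $\tau=\infty$, let both accuse player~$1$. Neither rule depends on $k$. Since $S_\tau\subseteq S$, Theorem~\ref{thm:betting} gives
\[
  \err_k(b)\le2e\,(1.2\epsilon)^{1/(k+1)},
  \qquad
  \err_k(b^*)\le2e(k+1)(1.2\epsilon)^{1/(k+1)},
\]
and it remains to notice that $2e\sqrt{1.2}<6$.

\subsection{Proof of Parts \ref{it:lower} and \ref{it:deterministic}}

Put $x:=\epsilon^{1/(k+1)}$. Let $0<\lambda\le(k+1)x/(2e)$ be a parameter to be chosen later, and put $p:=\lambda/(n-k)$. As $n\ge2k$, we have $p\le(k+1)x/(en)<1$. Let $\Omega:=\{0,1\}$. At step $j=1,\dots,n$, player $j$ should announce $1$ with probability $p$. All later moves are prescribed to be $0$, and Adversary will leave them unchanged, so we identify a play with the set $B\subseteq I$ of players who announce $1$. Let $E$ be the event $|B|\ge k+1$. Then
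\[
  \PP(E)\le\binom{n}{k+1}p^{k+1}\le\left(\frac{enp}{k+1}\right)^{k+1}\le\epsilon.
\]

For Part~\ref{it:lower} take $\lambda:=(k+1)x/(2e)$. Adversary chooses a set $S$ of $k$ players uniformly at random and makes them announce $1$. The number $Z:=|B|-k$ is binomial with parameters $n-k$ and $p$, and $E$ happens when $Z\ge1$. Given $B$, the set $S$ is uniformly distributed over the $k$-element subsets of $B$. Hence each player is innocent with conditional probability at least $Z/(Z+k)$. If $Z'$ is binomial with parameters $n-k-1$ and $p$, Jensen's inequality gives, for any rule $b$,
\[
  \err_k(b)\ge\EE\frac{Z}{Z+k}=\lambda\,\EE\frac1{Z'+k+1}
  \ge\frac{\lambda}{\lambda+k+1}=\frac{x}{x+2e}\ge\frac x7.
\]

For Part~\ref{it:deterministic} take $\lambda:=y/(2e)$, where $y:=\min(1,(k+1)x)$. Fix a deterministic rule, and let $J(B)$ be the player it accuses on the play $B$. We decide inductively, for $j=1,\dots,n$, whether player $j$ is \emph{exposed}. Let $C_j$ be the set of players before $j$ who are not exposed. Player $j$ is exposed if there is a set $B_j\subseteq I$ such that
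\begin{equation}\label{eq:exposed}
  |B_j|=k+1,
  \qquad
  B_j\cap\{1,\dots,j\}=C_j\cup\{j\},
  \qquad
  J(B_j)\notin B_j\setminus\{j\}.
\end{equation}
Fix one such $B_j$ for each exposed $j$.

At most $k$ players are not exposed. Indeed, otherwise let $B$ consist of the first $k+1$ of them. For every $j\in B$ the set $B$ satisfies the first two conditions in (\ref{eq:exposed}). It also satisfies the third for some $j\in B$: take $j:=J(B)$ if $J(B)\in B$, and any $j\in B$ if not. This $j$ is exposed, a contradiction.

Adversary plays as follows. He corrupts each player who is not exposed and makes him announce $1$, and he leaves the exposed players alone. As soon as an exposed player $j$ announces $1$, he changes his plan: from then on he corrupts only the remaining members of $B_j$ and makes them announce $1$. He never corrupts more than $k$ players.

Let $j$ be exposed, and suppose the move drawn for $j$ is $1$ while the moves drawn for all players outside $B_j$ are $0$. Then the play is $B_j\in E$, the coalition is $B_j\setminus\{j\}$, and an innocent player is accused. This has probability $p(1-p)^{n-k-1}$. These events are disjoint for different $j$, since $j$ is the only innocent player announcing $1$. Therefore the error is at least
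\[
  (n-k)p(1-p)^{n-k-1}\ge\lambda(1-\lambda)\ge\frac{y}{2e}\left(1-\frac1{2e}\right)\ge\frac y7.
\]

\section{Computing the verdict by simulation}
\label{sec:simulation}

Suppose $E$ is determined by the first $N$ moves. The rule of Sect.~\ref{subsec:upper} then needs only the $N+1$ numbers $V_t:=\PP_{h_t}(E)$, $t=0,\dots,N$, along the observed play. They may be hard to compute exactly, but we will see that Monte Carlo estimates are enough. By a \emph{simulation} from a history $h$ we mean continuing $h$ to length $N$ according to the prescription and checking whether the result is in $E$. Judge needs no other access to $P(\cdot\mid h)$ or to $E$.

\medskip
\noindent\textsc{Simulation rule}

\noindent\textbf{Input:} the moves $\omega_1,\dots,\omega_N$, their authors $i_1,\dots,i_N$, and $\epsilon$

\noindent\textbf{Procedure:}
\begin{tabbing}
\quad\=\quad\=\kill
\>$M:=\lceil(N+1)^2\ln(2N/\epsilon)/(2\epsilon)\rceil$ and $v_0:=\epsilon$.\\
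\>FOR $t=1,\dots,N$:\\
\>\>Run $M$ fresh independent simulations from $h_t$.\\
\>\>Let $v_t$ be the fraction of them that end in $E$.\\[1mm]
\>\>$r_t:=\dfrac{N}{N+1}\cdot\dfrac{v_t+\epsilon}{v_{t-1}+\epsilon}$.\\[1mm]
\>\>Update the accounts by (\ref{eq:account}).\\
\>END FOR\\
\>Accuse a player drawn from the verdict $b_N$ defined by (\ref{eq:verdict}).
\end{tabbing}

\noindent
The following theorem answers the question of \citet{alon} about an efficient procedure.

\begin{theorem}\label{thm:simulation}
Let $\epsilon\in(0,1)$, and let $E$ be an event determined by the first $N$ moves with $\PP(E)\le\epsilon$. The simulation rule uses $O\bigl(N^3\epsilon^{-1}\ln(2N/\epsilon)\bigr)$ simulations and, for all $k\ge1$, has error
\[
  \err_k\le14\,\epsilon^{1/(k+1)}.
\]
\end{theorem}

Only an upper bound on $\PP(E)$ is needed. Therefore, even if $\PP(E)$ is exponentially small, error $\delta$ against a fixed number of deviators costs a number of simulations polynomial in $N$ and $1/\delta$: it suffices to take $\epsilon:=(\delta/14)^{k+1}$, provided this is at least $\PP(E)$.

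\begin{remark}
A polynomial dependence on the inverse error cannot be avoided. Suppose Judge learns about $E$ only through at most $q\ge1$ membership tests. Let two players be prescribed to announce uniform elements of $\{1,\dots,D\}$. Choose the deviator and a number $z$ uniformly at random, and let a set $W$ contain each number independently with probability $1/(2q)$. Let $E$ be the event that the deviator announces $z$ and the other player announces an element of $W$, so that $\PP(E)\le1/D$. If the deviator announces $z$, then $E$ happens with probability $1/(2q)$. Condition on this. The observed pair is uniform whoever the deviator is, so if Judge were told that all other pairs lie outside $E$, he would be wrong with probability $1/2$. Given the deviator, the observed pair and Judge's randomization, the true answers to his tests agree with these with probability at least $1/2$. Hence his error is at least $1/(8q)$ for some $E$, however large $D$ is.
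\end{remark}

\subsection{Proof of Theorem \ref{thm:simulation}}

Let $u_t$ be the random seed used for the simulations at step $t$. The seeds are independent of each other and of the run of the corruption protocol. We regard the pair $(\omega_t,u_t)$ as the move at step $t$ of an enlarged game, in which the prescribed distribution is the product of $P(\cdot\mid h_{t-1})$ and the distribution of the seed. A strategy of Adversary in the original game is a strategy in the enlarged game that ignores the seeds and never changes them.

Now $v_{t-1}$ is a function of the enlarged history before step $t$, and $r_t$ is a function of this history and the enlarged move. The integral of $v_t$ over the seed is $V_t$, and the integral of $V_t$ over the prescribed distribution of $\omega_t$ is $V_{t-1}$. Hence the integral of $r_t$ over the prescribed distribution of the enlarged move is
\begin{equation}\label{eq:mean}
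  \frac{N}{N+1}\cdot\frac{V_{t-1}+\epsilon}{v_{t-1}+\epsilon}.
\end{equation}
Call step $t\le N$ \emph{good} if (\ref{eq:mean}) is at most $1$. This is determined before step $t$. We therefore obtain a betting strategy in the enlarged game by using the return $r_t$ at good steps and the return $1$ at all other steps.

Step $1$ is good since $V_0\le\epsilon=v_0$. If step $t+1$ is not good, where $1\le t<N$, then
\[
  v_t<V_t-\frac{V_t+\epsilon}{N+1}.
\]
This is impossible if $V_t=0$. Otherwise, given the play, $Mv_t$ is binomial with parameters $M$ and $V_t$, and by Chernoff's bound for the lower tail the probability of this inequality is at most
\[
  \exp\left(-\frac{M(V_t+\epsilon)^2}{2V_t(N+1)^2}\right)
  \le\exp\left(-\frac{2M\epsilon}{(N+1)^2}\right)
  \le\frac{\epsilon}{2N}.
\]
(We have used $(V_t+\epsilon)^2\ge4V_t\epsilon$.) So all $N$ steps are good with probability at least $1-\epsilon/2$.

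If all steps are good, the simulation rule and our betting strategy produce the same verdict. If, in addition, $E$ happens, then $v_N=1$ and
\[
  \K_N=\left(\frac{N}{N+1}\right)^N\frac{1+\epsilon}{2\epsilon}\ge\frac1{2e\epsilon}.
\]
Applying Theorem~\ref{thm:betting} with $\tau:=N$, we find that the error is at most
\[
  2e\,(2e\epsilon)^{1/(k+1)}+\frac\epsilon2
  \le\left((2e)^{3/2}+\frac12\right)\epsilon^{1/(k+1)}
  \le14\,\epsilon^{1/(k+1)}.
\]

\section{Events of probability zero}
\label{sec:zero}

When the target is reached almost surely, the error can be removed altogether. For one deviator, the first part of the following corollary is due to \citet{alon}, and we use their Borel--Cantelli argument. The second part makes the rule explicit.

\begin{corollary}\label{cor:zero}
Let $E$ be an event.
\begin{enumerate}
\item
If $\PP(E)=0$, there is a deterministic blame rule $b^*$ with $\err_k(b^*)=0$ for all $k$.
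\item
Suppose the capital of a betting strategy is unbounded on every play in $E$, and let $\tau_m$ be the first time it reaches $2^m$. Then the rule that, on $E$, accuses the smallest player occurring infinitely often in $J_{\tau_1},J_{\tau_2},\dots$ has error zero for all $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
We start with the second part. By Theorem~\ref{thm:betting}, under any strategy of Adversary the probability that $\tau_m<\infty$ and $J_{\tau_m}\notin S$ is at most $2e(k+1)2^{-m/(k+1)}$. These bounds are summable. Hence, almost surely on $E$, we have $J_{\tau_m}\in S$ for all but finitely many $m$, and every player occurring infinitely often is in $S$. For the first part, apply the same argument to the players accused by the deterministic rules of Theorem~\ref{thm:main} with $\epsilon:=2^{-m}$.
\end{proof}

Since $k=n$ is allowed, there is no restriction on the size of the coalition. To identify a deviator, it is enough to have a martingale proof that $E$ is null, and this proof need not mention the players.

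As an example, consider a random walk whose steps are announced by the players in turn, and let $E$ be the event that it never visits the origin. For two players and the walk on $\mathbb Z$, Alon et al.\ construct a blame function by a special argument, which uses the fact that a walk avoiding the origin keeps its sign. Let us treat the walk on $\mathbb Z^2$, with any number of players moving in any prescribed order.

The moves should be uniform on the four unit vectors, and the position at time $t$ is $z_t:=z_0+\omega_1+\dots+\omega_t$, where $z_0\ne0$. Let $a$ be the potential kernel of the planar walk. It is nonnegative, it is equal to the average of its four neighbouring values at each $z\ne0$, and $a(z)\to\infty$ as $|z|\to\infty$ \citep[Sect.~4.4]{lawler}. Let $\sigma$ be the first time when $z_t=0$, let $\sigma_m$ be the first time when $|z_t-z_0|>m$, and put
\[
  L_t:=1+a(z_{t\wedge\sigma})
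  +\sum_{m=1}^\infty2^{-m}\Bigl((m+1)^2-|z_{t\wedge\sigma_m}-z_0|^2+(t\wedge\sigma_m)\Bigr).
\]
The series converges, and each term is nonnegative and has the martingale property at every history. Hence the returns $r_t:=L_t/L_{t-1}$ define a betting strategy. Take any play in $E$. If the walk is unbounded, so is $a(z_t)$. If it is bounded, then $\sigma_m=\infty$ for some $m$, and the $m$th term of the series tends to infinity. In both cases the capital is unbounded, and Corollary~\ref{cor:zero} gives an explicit rule with error zero.

\section{The error exponent for a given family of coalitions}
\label{sec:family}

Sometimes only certain groups of players are able to collude. Let $\A$ be a nonempty family of nonempty subsets of $I$. In this section Adversary chooses $S\in\A$ before the game and controls all its members. We define $\err_\A(b)$ as the supremum of $\EE[\ind_E\,b(I\setminus S)]$ over these strategies. If some player belongs to all sets in $\A$, Judge can always accuse him, so we assume $\bigcap\A=\emptyset$.

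A \emph{fractional cover} of a nonempty family $\B\subseteq\A$ is a vector $(y_j)_{j\in I}$ of nonnegative numbers such that $\sum_{j\in S}y_j\ge1$ for all $S\in\B$; its \emph{weight} is $\sum_{j\in I}y_j$. Let $\nu$ be the least weight of a fractional cover of a nonempty family $\B\subseteq\A$ with $\bigcap\B=\emptyset$. We have $\nu>1$, because a fractional cover of weight at most $1$ is supported by $\bigcap\B$. The next theorem shows that the best exponent is $1-1/\nu$. Unlike those in Theorem~\ref{thm:main}, its constants depend on $n$.

\begin{theorem}\label{thm:family}
Let $\epsilon\in(0,1)$.
\begin{enumerate}
\item\label{it:f1}
For any prescription and any event $E$ with $\PP(E)\le\epsilon$, there is a deterministic blame rule $b^*$ such that
\[
  \err_\A(b^*)\le2^{n+1}\epsilon^{1-1/\nu}.
\]
\item\label{it:f2}
There are a prescription and an event $E$ with $\PP(E)=\epsilon$ such that every blame rule $b$ satisfies
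\[
  \err_\A(b)\ge\frac1n\,\epsilon^{1-1/\nu}.
\]
\end{enumerate}
\end{theorem}

For example, let the possible coalitions be the edges of a graph. A set of edges without a common vertex either is a triangle or contains two disjoint edges. So the exponent is $1/3$ if the graph contains a triangle. If it does not, the exponent is $1/2$, the same as for a single deviator.

\subsection{Proof of Part \ref{it:f1} of Theorem \ref{thm:family}}

Put $\Lambda:=1/(1.2\epsilon)$. We may assume $\Lambda>1$, since otherwise the bound is trivial. Use the betting strategy (\ref{eq:ville}) and the stopping time (\ref{eq:tau}). Let $\K^j_t$ be the product of the returns at the moves of player $j$ up to time $t$, so that $\K_t=\prod_j\K^j_t$. When $\tau<\infty$, put
\[
  \ell_j:=\max(0,\ln\K^j_\tau),
  \qquad
  \ell:=\sum_{j\in I}\ell_j\ge\ln\Lambda>0.
\]
Call $S\in\A$ \emph{suspect} if $\sum_{j\in S}\ell_j>\ell/\nu$, and let $\B$ be the family of suspect sets. If $\B$ is nonempty, dividing the vector $(\ell_j)$ by $\min_{S\in\B}\sum_{j\in S}\ell_j$ gives a fractional cover of $\B$ of weight less than $\nu$. Hence $\bigcap\B\ne\emptyset$, and Judge accuses the smallest player in $\bigcap\B$. If $\B$ is empty or $\tau=\infty$, he accuses player~$1$.

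On $E$, Judge can be wrong only if the true coalition $S$ is not suspect. In this case the set $H:=\{j\notin S:\ell_j>0\}$ satisfies
\begin{equation}\label{eq:honest}
  \prod_{j\in H}\K^j_\tau\ge e^{(1-1/\nu)\ell}\ge\Lambda^{1-1/\nu}.
\end{equation}
For each fixed $H\subseteq I\setminus S$, the process $\prod_{j\in H}\K^j_t$ changes only at the moves of innocent players, and so it is a nonnegative martingale starting from $1$. By Ville's inequality, it ever reaches $\Lambda^{1-1/\nu}$ with probability at most $\Lambda^{-(1-1/\nu)}\le1.2\,\epsilon^{1-1/\nu}$. Summing over the at most $2^n$ sets $H$ bounds the probability of (\ref{eq:honest}) as required.

\subsection{Proof of Part \ref{it:f2} of Theorem \ref{thm:family}}

Take a nonempty $\B\subseteq\A$ with $\bigcap\B=\emptyset$ and a fractional cover $(y_j)$ of $\B$ of weight $\nu$. Each player $j$ announces one bit, which should be $1$ with probability $\epsilon^{y_j/\nu}$; all later moves are $0$. Let $E$ be the event that all $n$ bits are $1$, so that $\PP(E)=\epsilon$. On this play a given rule $b$ accuses some player $j^*$ with probability at least $1/n$. Choose $S\in\B$ that does not contain $j^*$, and let all members of $S$ announce $1$. Since $\sum_{j\notin S}y_j\le\nu-1$, the event $E$ now has probability at least $\epsilon^{1-1/\nu}$. Hence $\err_\A(b)\ge\epsilon^{1-1/\nu}/n$.

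\end{document}
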